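# Probing criticality in quantum spin systems at the quantum limit with a single neuron

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of measurements needed to detect a quantum phase transition is bounded below by the distinguishability of the ground states involved. Neural networks with no hidden layers have been applied to this task numerically, without guarantees. In this work we prove that such a network, reading raw $z$-basis bitstrings, attains the quantum bound up to a constant factor. On the open transverse field Ising chain of $L$ spins, it tells any field $\tau$ from the critical one with $O(1+L^{-2}|\tau-\tau_c|^{-2})$ snapshots, and no collective quantum measurement achieves a better order. It also locates $\tau_c$ to $O(1/L)$ without phase labels. For the anisotropic XY ferromagnet on any connected graph with an even number of sites, it tells any anisotropy from the isotropic point with at most eight times the copies required by the best quantum measurement. This needs neither integrability nor a spectral gap. We further obtain a polynomial rate for locating the Ising transition in every dimension $d\ge2$.

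## 1 Introduction

Machine learning has become a standard way of extracting phase diagrams from spin configurations [1, 2], and several studies have asked how small the network may be [3, 4]. Berezutskii *et al* [5] applied a perceptron with no hidden neurons to $z$-basis snapshots of the transverse field Ising and anisotropic XY chains. They reported crossovers in its output for up to $20$ spins. Their evidence is numerical, and leaves open how finely such a network resolves a critical point and at what cost in measurements.

Rigorous results have since appeared for more elaborate learners. The optimal unrestricted classifiers are known [6], and the usual learning-based indicators bound the Fisher information from below [7]. Phases can be provably classified from labelled randomized measurements [8]. Phase diagrams can be certified in polynomial time by a quantum algorithm that is given the Hamiltonian and reference states [9], and optimal worst-case rates are known for transitions with a jump in the order parameter [10]. In quantum metrology, the Fisher information of the critical Ising chain is known to grow as $L^2$ [11, 12]. The mean transverse magnetization misses this scaling [13], while finite-size scaling arguments indicate that other collective observables reach it [14]. To our knowledge, none of these works proves that a fixed classical network matches the best quantum measurement at finite size and finite distance from criticality.

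In this study we prove such a statement for the models, the data and the architecture of [5], changing only the way the weights are chosen. For the Ising chain, the proof rests on an exact formula for the field derivative of critical correlations. For the XY model it rests on an inequality between ground-state overlaps, which holds on every graph and therefore covers disordered and non-integrable systems.

## 2 Model systems

### 2.1 Transverse field Ising model

In units of the exchange coupling, the open chain has the Hamiltonian
$$H(\tau)=-\sum_{i=1}^{L-1}\sigma^z_i\sigma^z_{i+1}-\tau\sum_{i=1}^L\sigma^x_i, \tag{1}$$
with critical field $\tau_c=1$. For $\tau>0$ its ground state $\psi_\tau$ is unique, has positive amplitudes in the $z$-basis, and is invariant under flipping all spins. We write
$$M=\sum_i\sigma^z_i,\qquad C_{ij}=\langle\sigma^z_i\sigma^z_j\rangle,\qquad \chi(\tau)=\langle M^2\rangle .$$

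By the Suzuki–Trotter decomposition [15], the $z$-basis distribution is a limit of marginals of classical zero-field ferromagnets. Two classical results therefore apply, in any dimension. By Griffiths' inequalities [16], $C_{ij}$ is nonnegative, is nonincreasing in $\tau$, and does not decrease when bonds are added. By Newman's Gaussian inequality [17],
$$\langle M^4\rangle\le3\chi^2,\qquad\langle M^8\rangle\le105\chi^4 . \tag{2}$$

We also use the free-fermion solution [18, 19]. With the Majorana operators $\xi_j=(\prod_{l<j}\sigma^x_l)\sigma^z_j$ and $\zeta_j=(\prod_{l<j}\sigma^x_l)\sigma^y_j$, one has $H=-i\sum_{a,b}B_{ab}\zeta_a\xi_b$. Here $B=S-\tau\mathbb 1$, and $S_{ab}=\delta_{b,a+1}$ is the $L\times L$ shift. The ground state is Gaussian, with $\langle\zeta_a\zeta_b\rangle=\delta_{ab}$ and $\langle i\zeta_a\xi_b\rangle=G_{ab}$, where
$$G=B(B^TB)^{-1/2},\qquad C_{ij}=\det(G_{a,b+1})_{i\le a,b<j}. \tag{3}$$
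On the infinite critical chain, the correlation at distance $r$ is [19]
$$C^\infty_r=\Big(\frac2\pi\Big)^r\prod_{m=1}^{r-1}\Big(1-\frac1{4m^2}\Big)^{-(r-m)}, \tag{4}$$
which lies between two positive multiples of $r^{-1/4}$.

### 2.2 Anisotropic XY model

On a connected graph with an even number $L$ of sites, let
$$H(\gamma)=-\sum_{\langle ij\rangle}\Big(\frac{J_{ij}+\gamma K_{ij}}2\,\sigma^x_i\sigma^x_j+\frac{J_{ij}-\gamma K_{ij}}2\,\sigma^y_i\sigma^y_j\Big), \tag{5}$$
where $J_{ij}>0$, $0\le K_{ij}\le J_{ij}$ and $|\gamma|<1$. The model of [5] is the open chain with $J_{ij}=K_{ij}=1$, whose transition is at $\gamma=0$.

Put $X=\sigma^x$ and $Z=\sigma^y$, and choose a basis $\{\uparrow,\downarrow\}$ in which these are the usual real Pauli matrices. We call it the planar basis. The following facts are standard (compare [20]).

**Lemma 1.** *The ground state $g_\gamma$ of (5) is unique and invariant under $\prod_i\sigma_i^x$. Its planar amplitudes can be taken positive on strings with an even number of down spins, and they vanish on all other strings. Moreover,*
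$$Mg_0=0,\qquad e^{i\pi M/4}g_\gamma=g_{-\gamma}. \tag{6}$$

*Proof.* In the planar basis, $H$ has nonpositive off-diagonal entries and is irreducible in each of the sectors $\prod Z=\pm1$. By the Perron–Frobenius theorem, each sector has a unique lowest state, with positive amplitudes. Since $L$ is even, $\prod X$ preserves each sector and fixes that state. Hence $\prod X=1$ on the whole ground space. Exchanging the roles of $X$ and $Z$ gives $\prod Z=1$ there as well, which proves uniqueness.

At $\gamma=0$ the operator $M$ is conserved, and it anticommutes with $\prod X$. Thus $Mg_0=0$. Finally, $e^{i\pi M/4}$ is a real rotation taking $H(\gamma)$ to $H(-\gamma)$, so it takes $g_\gamma$ to $\pm g_{-\gamma}$. Its inverse maps the all-up string to a vector that is positive on even strings, so the sign is $+$. ∎

## 3 Methodology

### 3.1 General overview

For two pure states let $F=|\langle\psi|\phi\rangle|$, and let $D=\sqrt{1-F^2}$ be their trace distance. Our benchmark is the least number $N_*$ of copies from which some quantum measurement identifies the state with error at most $1/10$ under each hypothesis. This measurement may act jointly on all copies and may depend on both states.

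With $N$ copies, the optimal average error is $\frac12(1-\sqrt{1-F^{2N}})$ [21]. Since $1-F^{2N}\le ND^2$,
$$N_*\ge0.64/D^2. \tag{7}$$
Below, $c$ and $C$ denote positive universal constants that may change from line to line.

### 3.2 Sampling spin configurations

A snapshot is a bitstring $\sigma\in\{\pm1\}^L$ obtained by measuring every $\sigma^z_i$ on a fresh copy of the ground state. In both models, $\sigma$ and $-\sigma$ are equally likely.

The rotation in (6) is diagonal in the $z$-basis, so the XY snapshots at $\gamma$ and $-\gamma$ have identical distributions. No classifier of these data can therefore tell the $x$-ordered phase from the $y$-ordered one, and this part of the interpretation in [5] cannot be upheld. The transition point itself remains detectable.

### 3.3 Neural network architecture

The network has one output neuron,
$$p(\sigma)=\mathrm{sigm}(W\cdot\sigma+b),$$
and we say that it *fires* when $W\cdot\sigma+b>0$.

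Spin-flip symmetry is a known obstacle for such networks [1, 3], and here it rules out cross-entropy training. That loss is strictly convex in the argument of the sigmoid, and the arguments at $\sigma$ and $-\sigma$ average to $b$. For two equally weighted flip-symmetric ensembles, the expected loss is therefore minimized only by the constant output $1/2$. The curves in [5] thus do not describe the population optimum for the exact ground states, and we do not attempt to account for them.

We instead take $W=\pm(1,\dots,1)$, and train the sign and the bias by minimizing the number of classification errors. For snapshot distributions $P$ and $P'$, the best accuracy of this neuron is $(1+\mathcal A)/2$, where
$$\mathcal A=\sup_\theta|P(M>\theta)-P'(M>\theta)|\le D. \tag{8}$$
The inequality holds because no measurement separates two states by more than their trace distance.

### 3.4 The Algorithm

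We use the neuron in three ways.

*Trained test.* Train on $N$ snapshots from each of two states. Given $N$ fresh snapshots of one of them, report the class whose training firing rate is closer to the observed rate.

By the Dvoretzky–Kiefer–Wolfowitz inequality [22], an empirical distribution function of $M$ is uniformly within $\epsilon$ of the true one, except with probability $2e^{-2N\epsilon^2}$. Apply this to the three samples with $\epsilon=\mathcal A/7$. The two training rates then differ by at least $5\epsilon$, and the observed rate is within $2\epsilon$ of the correct one. The error is thus at most $1/10$ once
$$N\ge101/\mathcal A^2. \tag{9}$$

*Scan.* On a grid of fields, train one neuron for each pair of neighbouring points. Report the pair with the highest training accuracy. As in learning by confusion [2], no phase labels enter.

*Null test.* For the XY model, fix $W=(1,\dots,1)$ and $b=-1$, and present each snapshot together with its flipped copy. Report $\gamma\ne0$ if the neuron ever fires, that is, if some snapshot has $M\neq0$.

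## 4 Results

We begin with the Ising chain.

**Theorem 1.** *For the open chain (1) with $L\ge C$, the following hold.*

*(a) For every $\tau>0$, the pair $(\psi_\tau,\psi_1)$ satisfies*
$$c\min(1,L|\tau-1|)\le\mathcal A\le D\le C\min(1,L|\tau-1|). \tag{10}$$
*In particular, for $\tau\neq1$ the trained test needs at most $CN_*$ snapshots.*

*(b) Take any grid of step $1/L$ filling $[1/2,3/2]$, with $N\ge C\log(L/\delta)$ snapshots per point. With probability at least $1-\delta$, the scan reports a pair within $C/L$ of $\tau_c$.*

*Proof.* Primes on $\psi$, $G$, $B$, $\Omega$, $Q$ and $\chi$ denote $\tau$-derivatives, $\|\cdot\|_2$ is the Frobenius norm, and $n=2L+1$.

**Step 1: regularity of the ground state.** We show that
$$\|\psi'_\tau\|^2\le C\min\Big(L^2,\frac L{|\tau-1|}\Big)\quad(\tau\ge\tfrac12),\qquad\|\psi''_\tau\|\le CL^2\quad(|\tau-1|\le\tfrac1n). \tag{11}$$

The matrix $\Omega=G'G^T$ is antisymmetric. The operator $Q=\frac14\sum\Omega_{ab}\zeta_a\zeta_b$ generates the corresponding rotation of the $\zeta_a$ and has zero mean, so $\psi'=Q\psi$. Bring $\Omega$ to block-diagonal form. Then $Q$ is a sum of commuting two-valued terms, and by Wick's theorem their signs are independent and uniform in $\psi$. Hence $\|Q\psi\|^2=\|\Omega\|_2^2/8$ and $\|Q^2\psi\|\le\sqrt3\|Q\psi\|^2$. Since $\psi''=Q'\psi+Q^2\psi$,
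$$\|\psi'\|\le\|G'\|_2,\qquad\|\psi''\|\le C(\|G''\|_2+\|G'\|_2^2).$$

Let $\lambda_1\le\dots\le\lambda_L$ be the singular values of $B$. In its singular bases, $G'$ has entries $(E_{kl}-E_{lk})/(\lambda_k+\lambda_l)$, where $E$ represents $B'=-\mathbb 1$ and is orthogonal. The diagonal entries vanish, so $\|G'\|_2^2\le8\sum_{k\ge2}\lambda_k^{-2}$.

The matrix $BB^T$ equals $1+\tau^2-\tau(S+S^T)$ minus a rank-one projector. By eigenvalue interlacing,
$$\lambda_{k+1}^2\ge(1-\tau)^2+4\tau\sin^2\frac{\pi k}{2(L+1)}\ge(1-\tau)^2+\frac{2k^2}{(L+1)^2}$$
for $\tau\ge1/2$. Summing the reciprocals gives the first bound in (11).

At $\tau=1$, the left and right singular vectors are $2n^{-1/2}\sin(q_ka)$ and $-2n^{-1/2}\cos(q_k(b-\frac12))$. Here $q_k=(2k-1)\pi/n$ and $\lambda_k=2\sin(q_k/2)$. It follows that $\lambda_k\ge(2k-1)/n$ whenever $|\tau-1|\le1/n$.

Now $G$ is a block of $\operatorname{sgn}h=\pi^{-1}\,\mathrm{p.v.}\!\int(h-i\omega)^{-1}d\omega$, where $h=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$. Differentiating the resolvent twice gives
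$$\|G''\|_2\le\frac2\pi\|h^{-1}\|_2\int\frac{d\omega}{\lambda_1^2+\omega^2}\le CL^2 ,$$
which completes (11).

**Step 2: the slope at criticality.** We show that
$$-\chi'(1)\ge cL\,\chi(1). \tag{12}$$

Set $\tau=1$, $\alpha=\pi/(2n)$ and $s(x)=\sin\alpha x$. Summing over the singular vectors of Step 1 gives a Cauchy-type matrix,
$$G_{ab}=-\frac1n\Big[\frac1{s(2a+2b-1)}+\frac1{s(2a-2b+1)}\Big]=\frac{u_av_b}{t_b-w_a}, \tag{13}$$
where
$$u_a=\tfrac2ns(2a),\quad v_b=\cos((2b-1)\alpha),\quad w_a=s(2a)^2,\quad t_b=s(2b-1)^2 .$$
The $u_a$ are positive, the $v_b$ are positive and decreasing, and $0<t_1<w_1<t_2<\dots<w_L<1$.

Define the antisymmetric matrices
$$\mathcal L_{ab}=-\frac{\operatorname{sgn}(a-b)\min(a,b)}n,\qquad\mathcal R_{ab}=-\frac{\operatorname{sgn}(a-b)\,(L+1-\max(a,b))}n .$$
The entries of $\mathcal LB+B\mathcal R$ are $2/n$ below the diagonal, $-(L-1)/n$ on it, $-L/n$ on the first superdiagonal, and zero elsewhere. The entries of $(B^T)^{-1}$ are $-1$ on and below the diagonal, and zero above it. Therefore
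$$B'=-\mathbb 1=\mathcal LB+B\mathcal R+\frac LnB+\frac2n(B^T)^{-1}.$$
The last two terms change only the singular values of $B$. Hence $G'=\mathcal LG+G\mathcal R$.

Fix $i<j$, and put $I=\{i,\dots,j-1\}$, $I^+=I+1$ and $\hat G=G_{I,I^+}$. The diagonal blocks of $\mathcal L$ and $\mathcal R$ are traceless, so (3) gives
$$\partial_\tau\log C_{ij}=\sum_{a\in I,\;k\notin I}\mathcal L_{ak}\,y_{ka}+\sum_{b\in I^+,\;l\notin I^+}x_{bl}\,\mathcal R_{lb}, \tag{14}$$
with $y_{ka}=(G_{k,I^+}\hat G^{-1})_a$ and $x_{bl}=(\hat G^{-1}G_{I,l})_b$. To evaluate these, consider
$$\Phi(z)=\prod_{a\in I}\frac{z-w_a}{z-t_{a+1}}=1+\sum_{b\in I^+}\frac{\rho_b}{z-t_b},\qquad\frac1{\Phi(z)}=1-\sum_{a\in I}\frac{\tilde\rho_a}{z-w_a}.$$
Interlacing gives $\rho_b,\tilde\rho_a>0$, and $\Phi>0$ outside $[w_i,t_j]$. Expanding at infinity gives
$$\sum_b\rho_b=\sum_{a\in I}(t_{a+1}-w_a)=s(1)\sum_{a\in I}s(4a+1).$$

The function $\Phi(z)/(z-t_l)$ vanishes at every $w_a$ with $a\in I$. Its partial fractions therefore solve the linear system for $x$. The function $1/[\Phi(z)(z-w_k)]$ does the same for $y$. The solutions are
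$$x_{bl}=\frac{v_l\,\rho_b}{v_b\,\Phi(t_l)\,(t_l-t_b)},\qquad y_{ka}=\frac{u_k\,\Phi(w_k)\,\tilde\rho_a}{u_a\,(w_a-w_k)} .$$
Every term in (14) is thus negative.

We keep only the terms of the second sum with $l\le i$. For these, $0<\Phi(t_l)<1$, $v_l\ge v_b$ and $t_b-t_l<1$, so $|x_{bl}|\ge\rho_b$. Consequently
$$-\partial_\tau\log C_{ij}\ge\frac{i\,(L+1-j)}n\,s(1)\sum_{a\in I}s(4a+1). \tag{15}$$
Call a pair *bulk* if $L/5\le i\le2L/5$ and $3L/5\le j\le4L/5$. For such a pair, $s(2a+2b+1)\ge1/2$ for all $a,b\in I$, so the right side of (15) is at least $cL$.

It remains to bound $C_{ij}$ itself. We apply Cauchy's determinant formula to (13), and use $\sin^2x-\sin^2y=\sin(x-y)\sin(x+y)$. This yields
$$C_{ij}=\prod_{a\in I}\frac{1-s(1)/s(4a+1)}{n\,s(1)}\;\prod_{\substack{a,b\in I\\a<b}}\frac{1-s(1)^2/s(2a+2b+1)^2}{1-s(1)^2/s(2b-2a)^2}.$$
Since $ns(1)\le\pi/2$ and $s(2m)\le2m\,s(1)$, the denominators contribute a factor of at least $C^\infty_{j-i}$, by (4). For a bulk pair, the numerators consist of $O(L)$ factors $1-O(1/L)$ and $O(L^2)$ factors $1-O(1/L^2)$. Thus $C_{ij}\ge cL^{-1/4}$.

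There are at least $cL^2$ bulk pairs, and all other pairs contribute with the same sign. Hence $-\chi'(1)\ge cL^{11/4}$. Griffiths' inequality and (4) give $\chi(1)\le CL^{7/4}$, and (12) follows.

**Step 3: finite changes of the field.** For two fields, let $\Delta$ be the difference of their ground states and $\eta=\|\Delta\|$, so that $D\le\eta$. Let $\chi_*$ be the larger of their two values of $\chi$, and let $\Gamma$ be the absolute difference of these values divided by $\chi_*$.

Consider the fields $\tau$ and $1$, and put $t=L|\tau-1|$. By (11),
$$\eta\le C\min(1,t), \tag{16}$$
and $\Delta=(\tau-1)\psi_1'+O(t^2)$ in norm for $t\le1/3$. We have the identity
$$\chi(\tau)-\chi(1)=2\langle\Delta|M^2|\psi_1\rangle+\langle\Delta|M^2|\Delta\rangle .$$
By (2), the first term is $(\tau-1)\chi'(1)+O(t^2\chi_*)$. By Hölder's inequality and (2), the second is at most
$$\eta^{3/2}\langle\Delta|M^8|\Delta\rangle^{1/4}\le Ct^{3/2}\chi_* .$$

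The Cauchy–Schwarz inequality and (2) also give $\Gamma\le4\eta$, so $\chi(1)\ge\chi_*/2$ for small $t$. Together with (12), these estimates show that $\Gamma\ge ct$ for $t$ below a universal constant. Since $\chi$ is monotone in $\tau$, it follows that for all $\tau>0$
$$\Gamma\ge c\min(1,t). \tag{17}$$

**Step 4: from moments to a threshold.** Let $P$ and $P'$ be the snapshot distributions at any two fields. Their values of $\chi$ differ by
$$\int_0^\infty2\theta\,[P(|M|>\theta)-P'(|M|>\theta)]\,d\theta .$$
By flip symmetry, the bracket is at most $2\mathcal A$ in absolute value. By the Cauchy–Schwarz inequality it is also at most $\eta\big(\sqrt{P(|M|>\theta)}+\sqrt{P'(|M|>\theta)}\big)$, and by (2) this is at most $2\sqrt{105}\,\eta\chi_*^2/\theta^4$.

Use the first bound below $\theta=T\sqrt{\chi_*}$ and the second above it. Then $\Gamma\le2\mathcal AT^2+21\eta/T^2$ for every $T>0$. Optimizing over $T$ gives
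$$\mathcal A\ge\frac{\Gamma^2}{168\,\eta}. \tag{18}$$
Equations (8) and (16)–(18) prove (10). The bound on the number of snapshots follows from (7) and (9).

For (b), consider a pair of grid points enclosing $\tau=1$. One of them has $t\ge1/2$, so the pair has $\Gamma\ge c$ by (17) and monotonicity. By (18), its value of $\mathcal A$ is at least a universal constant $a_0>0$.

A pair at distance at least $K/L$ from $1$ has $\mathcal A\le\eta\le C/\sqrt K$ by (11). This is below $a_0/2$ for a suitable constant $K$. Apply the inequality of [22] with $\epsilon=a_0/10$ at every grid point. With probability at least $1-\delta$, the enclosing pair then has higher training accuracy than every distant pair. ∎

We now turn to the XY model, where the comparison holds on every graph and with an explicit constant.

**Theorem 2.** *For any model (5) and any $|\gamma|<1$, let $D$ be the trace distance between $g_\gamma$ and $g_0$. Then*
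$$\tfrac12D^2\le P_\gamma(M\ne0)\le D^2. \tag{19}$$
*The null test never errs at $\gamma=0$. Whenever $D>0$, it reaches error $1/10$ with at most $8N_*$ snapshots.*

For infinitesimal $\gamma$, (19) follows from first-order perturbation theory. The content of the theorem is that it persists at finite $\gamma$, where the ground state might otherwise rearrange within the sector $M=0$ unseen. The following inequality excludes this. Its proof uses Ginibre's duplication of the system [16], in the form developed for the quantum XY model by Gallavotti [23] and by Benassi, Lees and Ueltschi [24].

**Lemma 2.** *If $\gamma_1\ge\gamma_2$ and $\gamma_3\ge\gamma_4$, then*
$$\langle g_{\gamma_1}|g_{\gamma_3}\rangle\langle g_{\gamma_2}|g_{\gamma_4}\rangle\ge\langle g_{\gamma_1}|g_{\gamma_4}\rangle\langle g_{\gamma_2}|g_{\gamma_3}\rangle .$$

*Proof.* Take two copies of the system, and write $A^\pm=A\otimes1\pm1\otimes A$. On each doubled site use the following basis, written in planar spins:
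$$e_1=\frac{\uparrow\uparrow+\downarrow\downarrow}{\sqrt2},\quad e_2=\frac{\uparrow\downarrow+\downarrow\uparrow}{\sqrt2},\quad e_3=\frac{\uparrow\uparrow-\downarrow\downarrow}{\sqrt2},\quad e_4=\frac{\downarrow\uparrow-\uparrow\downarrow}{\sqrt2}.$$
The operators $X^+$, $X^-$, $Z^+$ and $-Z^-$ exchange the pairs $(e_1,e_2)$, $(e_3,e_4)$, $(e_1,e_3)$ and $(e_2,e_4)$ respectively, with coefficient $2$. Each annihilates the other two vectors. The identity
$$(A_iA_j)^\pm=\tfrac12(A_i^+A_j^\pm+A_i^-A_j^\mp)$$
then shows that $(X_iX_j)^\pm$ and $\pm(Z_iZ_j)^\pm$ have nonnegative entries in the product basis.

When $\gamma_1\ge\gamma_2$, the first copy has the larger $XX$ couplings and the smaller $ZZ$ couplings. Hence $-\mathcal H$ is a nonnegative combination of these four kinds of operators, where
$$\mathcal H=H(\gamma_1)\otimes1+1\otimes H(\gamma_2).$$
It follows that $e^{-t\mathcal H}$ has nonnegative entries.

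Apply $e^{-t\mathcal H}$ to the all-up vector $\bigotimes_i(e_1+e_3)/\sqrt2$ and normalize. By Lemma 1, the result converges to $g_{\gamma_1}\otimes g_{\gamma_2}$ as $t\to\infty$. This vector therefore has nonnegative components, and so does $g_{\gamma_3}\otimes g_{\gamma_4}$.

The operator $\Pi$ that swaps the two copies is diagonal in the product basis, with entries $\pm1$. Therefore
$$\langle g_{\gamma_1}\otimes g_{\gamma_2}|\,(1-\Pi)\,|g_{\gamma_3}\otimes g_{\gamma_4}\rangle\ge0,$$
which is the claim. ∎

*Proof of Theorem 2.* By (6) we may take $\gamma\ge0$, and $\langle g_0|g_{-\gamma}\rangle=\langle g_0|g_\gamma\rangle=F$. Lemma 2 with the parameters $(\gamma,0,0,-\gamma)$ gives $F^2\ge\langle g_\gamma|g_{-\gamma}\rangle$. Using (6) again,
$$F^2\ge\langle g_\gamma|e^{i\pi M/4}|g_\gamma\rangle=\langle\cos(\pi M/4)\rangle_\gamma\ge1-2P_\gamma(M\ne0).$$
This is the lower bound in (19). The upper bound holds because $g_0$ lies in the sector $M=0$.

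The probability that the neuron stays silent on $N$ snapshots is at most $e^{-ND^2/2}$. Thus $N=\lceil2\ln10/D^2\rceil$ suffices, and by (7) this is at most $\lceil7.2N_*\rceil\le8N_*$. ∎

On the chain studied in [5], the resolution can be made explicit.

**Proposition 1.** *For the uniform open XY chain with even $L\ge4$, put $\beta=\pi/(L+1)$. Then*
$$\frac{|\gamma|}{12(\beta+|\gamma|)}\le D\le(L+1)|\gamma|. \tag{20}$$

*Proof.* After the Jordan–Wigner transformation, $H(\gamma)=H(0)-\gamma V$ with
$$H(0)=\sum_k\varepsilon_kf_k^\dagger f_k,\qquad V=\tfrac12\sum_{k,l}A_{kl}f_k^\dagger f_l^\dagger+\mathrm{h.c.}$$
Here $\varepsilon_k=-2\cos k\beta$, and $A$ represents $S-S^T$ in the modes $\varphi_k(j)=\sqrt{2/(L+1)}\,\sin jk\beta$. In particular $[V,f_k]=-\sum_lA_{kl}f_l^\dagger$ has norm at most $2$.

Let $d_k$ be whichever of $f_k,f_k^\dagger$ annihilates $g_0$, and let $E_\gamma$ be the ground energy. Then
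$$(H(\gamma)-E_\gamma+|\varepsilon_k|)\,d_kg_\gamma=-\gamma[V,d_k]g_\gamma,$$
so $\|d_kg_\gamma\|\le2|\gamma|/|\varepsilon_k|$. The upper bound follows from
$$D^2\le\sum_k\|d_kg_\gamma\|^2\le\gamma^2\sum_{k=1}^L\sec^2k\beta=\gamma^2L(L+2).$$

For the lower bound, take the two lowest empty modes $k=L/2+1$ and $l=L/2+2$, for which $\varepsilon_k+\varepsilon_l\le4\beta$. The commutator $[S+S^T,S-S^T]$ is twice the projector on site $L$ minus twice the projector on site $1$. Taking its $(k,l)$ entry gives
$$|A_{kl}|=\frac{4\varphi_k(1)\varphi_l(1)}{\varepsilon_l-\varepsilon_k}\ge\frac4\pi\cos\frac\beta2\cos\frac{3\beta}2>\frac23 .$$

For $O=f_lf_k$, the identity $\langle[H(\gamma),O]\rangle_\gamma=0$ reads
$$(\varepsilon_k+\varepsilon_l)\langle O\rangle_\gamma=-\gamma\langle[V,O]\rangle_\gamma .$$
In the state $g_0$ we have $\langle O\rangle=0$ and $\langle[V,O]\rangle=-A_{kl}$. Passing to $g_\gamma$ changes an expectation by at most $2D$ times the operator norm, and $\|O\|\le1$, $\|[V,O]\|\le4$. Hence $8\beta D\ge|\gamma|(2/3-8D)$, which is the lower bound. ∎

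This also locates the transition when the origin of the anisotropy axis is unknown. Run the null test at $K$ grid points with $N\ge C\log(K/\delta)$ snapshots each. By (19) and (20), with probability at least $1-\delta$, every silent point satisfies
$$|\gamma|\le\frac CL\sqrt{\frac{\log(K/\delta)}N}.$$
Conversely, a point with $|\gamma|\le\sqrt{\delta/N}/(L+1)$ is silent with probability at least $1-\delta$.

Finally, we consider the non-integrable Ising model (1) on $\mathbb Z^d$. A snapshot now consists of the spins in a cube of side $\ell$ within the infinite-volume ground state, taken as a limit of even tori. Constants may depend on $d$ and on a known upper bound $\tau_{\max}$ for $\tau_c$.

**Proposition 2.** *For $d\ge2$, a neuron with unit weights and a fixed bias locates $\tau_c$ to within $C\ell^{-(d-1)}$, with probability at least $9/10$, from $O(\log\ell\,\log\log\ell)$ snapshots in total.*

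*Proof.* We use two published results. Björnberg and Grimmett [25] show that correlations decay exponentially for $\tau>\tau_c$, and that $C_{ij}\ge c(\tau_c-\tau)$ for all $i,j$ when $\tau<\tau_c$. Björnberg's infrared bound [26] controls the Fourier transform of the space-time correlation by $C/(|k|^2+\omega^2/\tau)$. Integrated over frequency, it bounds the equal-time structure factor by $C/|k|$ for $k\ne0$ and $\tau\le\tau_{\max}$.

For $\tau>\tau_c$, decay of correlations excludes an atom at $k=0$. Split the momentum integral for $\chi$ at $|k|=1/\ell$, and use Parseval's identity on the outer part. This gives
$$\chi\le C\ell^{2d}\int_{|k|<1/\ell}\frac{d^dk}{|k|}+C\ell\cdot\ell^d\le C_1\ell^{d+1}.$$
Choose the bias $-\theta$ with $\theta^2=48C_1\ell^{d+1}$. By Chebyshev's inequality, $P(|M|>\theta)\le1/48$.

For $\tau\le\tau_c-C\ell^{-(d-1)}$, we have instead $\chi\ge c(\tau_c-\tau)\ell^{2d}\ge2\theta^2$. The Paley–Zygmund inequality and (2) then give $P(|M|>\theta)\ge1/12$.

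The firing rates in the two cases differ by a constant. By Hoeffding's inequality, $O(\log\log\ell)$ snapshots distinguish them with error at most $c/\log\ell$. Bisection of $[0,\tau_{\max}]$ in $O(\log\ell)$ rounds finishes the proof, since either answer is acceptable at fields within $C\ell^{-(d-1)}$ below $\tau_c$. ∎

## 5 Conclusion

We have shown that a network with no hidden layers detects departures from the critical point with the optimal number of copies, up to a constant factor. This holds for the open Ising chain and for the XY ferromagnet on any connected graph with an even number of sites. On both chains, $N$ snapshots resolve a distance of order $1/(L\sqrt N)$ from criticality. For this task, hidden layers, other measurement bases and quantum memory can improve only the constant.

These results assume exact ground states and ideal readout, and they count copies rather than preparation time, which grows near criticality [14]. The constants in Theorem 1 are not optimized. We do not claim that the rate in Proposition 2 is optimal, and whether Theorem 1 extends to the Ising model in higher dimensions remains open.

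## 6 Data availability

All results are analytical, and no data were generated.
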